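\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\proofof}[1]{\noindent{\sc Proof} of Theorem \ref{#1}.\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\Del}{\Delta}
\newcommand{\del}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\tm}{T_{max}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
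\newcommand{\av}[1]{\left\langle #1\right\rangle}
\allowdisplaybreaks

\begin{document}
\title{The minimal blow-up rate in the\\ Jordan--Moore--Gibson--Thompson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Dirichlet problem for
\[
 \tau u_{ttt}+\al u_{tt}=\beta\Del u_t+\gamma\Del u+(f(u))_{tt}
\]
in a smooth bounded domain $\Om\subset\R^n$. For $n\le3$, and for data more regular than local existence requires, Nikoli\'c and Winkler proved that a solution with finite existence time $\tm$ is unbounded.

We first remove the restrictions on dimension and data, and sharpen the conclusion to a time-integral criterion. For the physical nonlinearity $f(u)=ku^2$, $k>0$, and $n\le3$, we then show that
\[
 \mbox{if }\tm<\infty,\quad\mbox{then}\quad
 \limsup_{t\nearrow\tm}\,(\tm-t)\|u(\cdot,t)\|_{L^\infty(\Om)}\ge\frac{\tau}{k}. \qquad (\star)
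\]
The constant in $(\star)$ is attained in every domain. It is also isolated: either $(\tm-t)\|u(\cdot,t)\|_{L^\infty(\Om)}$ converges to $\tau/k$, or its upper limit is at least $(1+\eta)\tau/k$, with an absolute constant $\eta>0$. Finally, the positive part of every such solution is unbounded.
\end{abstract}

\section{Introduction}

Once it is known which norm of a solution explodes at a singularity, the next question is how fast it must do so. For heat and wave equations with power sources, the answer is closely tied to the underlying ordinary differential equation (\cite{GK,MZ1,MZ2}). The present paper determines the slowest possible blow-up, including its constant, in a third-order model of nonlinear acoustics.

\medskip\noindent
{\bf The Jordan--Moore--Gibson--Thompson equation.}\quad
Throughout, $\Om\subset\R^n$ is a bounded domain with smooth boundary, $\tau,\beta,\gamma$ are positive, and $\al\in\R$. We consider
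\begin{equation}\label{0}
\left\{\begin{array}{ll}
 \tau u_{ttt}+\al u_{tt}=\beta\Del u_t+\gamma\Del u+(f(u))_{tt}, & x\in\Om,\ t>0,\\[1mm]
 u=0, & x\in\pa\Om,\ t>0,\\[1mm]
 (u,u_t,u_{tt})(x,0)=(u_0,u_1,u_2)(x),\qquad & x\in\Om.
\end{array}\right.
\end{equation}
With
\begin{equation}\label{exf}
 f(u)=ku^2,\qquad k>0,
\end{equation}
this describes the acoustic pressure in a medium with thermal relaxation time $\tau$ (\cite{Jordan}; see \cite{K} for a survey).

\medskip\noindent
{\bf State of the art.}\quad
In the dissipative case, small data in $(W^{2,2}\cap W_0^{1,2})\times W_0^{1,2}\times L^2$ lead to global solutions of \eqref{0}--\eqref{exf} (\cite{KLP}). The basic result on large solutions is due to Nikoli\'c and Winkler \cite[Theorem 1.1]{NW}. If $n\le3$, $f\in C^3(\R)$ and $f(0)=0$, and if $u_0\in W^{4,2}(\Om)$ and $u_1,u_2\in W^{2,2}(\Om)$ vanish on $\pa\Om$, then the maximal strong solution has the property that
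\begin{equation}\label{NW}
 \mbox{if }\tm<\infty,\quad\mbox{then}\quad\limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty(\Om)}=\infty.
\end{equation}
They also show that blow-up occurs for convex superlinear $f$ with $\int^\infty d\xi/f(\xi)<\infty$ (\cite[Theorem 1.2]{NW}). Boudjeriou and Dell'Oro \cite{BD} have carried both results over to a fourth-order equation, again for $n\le3$ and under additional regularity assumptions. Meliani and Said-Houari \cite{MS} obtained continuation criteria for a fractionally damped version; their planar criterion involves first derivatives of the pressure. For the model equation $v_{tt}-v_{xx}=v_t^2$, Liu and Raees \cite{LR} proved stability of particular blow-up solutions, among them the spatially constant one. We know of no earlier sharp rate estimate for arbitrary blow-up solutions of \eqref{0}.

\medskip\noindent
{\bf Main results.}\quad
We fix an integer $m$ and assume that
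\begin{equation}\label{f}
 m\ge2,\qquad m>\frac n2,\qquad f\in C^m(\R)\qquad\mbox{and}\qquad f(0)=0.
\end{equation}
For $j\ge3$, let $u_j$ be the value of $\pa_t^ju(\cdot,0)$ formally computed from \eqref{0}. We impose only the usual conditions
\begin{equation}\label{init}
 u_j\in W^{m-j,2}(\Om)\ \mbox{ for } 0\le j\le2
 \qquad\mbox{and}\qquad
 u_j\in W_0^{1,2}(\Om)\ \mbox{ for } 0\le j\le m-1.
\end{equation}
If $n\le3$, one may take $m=2$, which gives the class of data from \cite{KLP}. The size of $f$ is measured by
\[
 \Lambda(\xi):=1+\sum_{j=1}^m\xi^{j-1}\max_{[-\xi,\xi]}|f^{(j)}|,\qquad \xi\ge0,
\]
so that $\Lambda(\xi)=1+4k\xi$ in the case \eqref{exf}. Our first result extends \eqref{NW} to all dimensions and to the data \eqref{init}, in a stronger form resembling the criterion of Beale, Kato and Majda \cite{BKM}.

\begin{theo}\label{T1}
Let $n\ge1$, and assume \eqref{f} and \eqref{init}. Then \eqref{0} has a unique maximal solution $u$ of order $m$ on some interval $[0,\tm)$, in the sense of Definition \ref{DS}, and
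\begin{equation}\label{ext}
 \mbox{if }\tm<\infty,\quad\mbox{then}\quad\int_0^{\tm}\Lambda\big(\|u(\cdot,t)\|_{L^\infty(\Om)}\big)\,dt=\infty.
\end{equation}
Moreover, the following hold.
\begin{itemize}
\item[(i)] If $\tm<\infty$ and $\Lambda(\xi)\le C(1+\xi)^{p-1}$ with some $p>1$, then
\[
 \limsup_{t\nearrow\tm}\,(\tm-t)^{\frac1{p-1}}\|u(\cdot,t)\|_{L^\infty(\Om)}>0.
\]
\item[(ii)] If $\int_1^\infty\frac{d\xi}{\xi\Lambda(\xi)}=\infty$, then $\tm=\infty$.
\item[(iii)] If $n\le3$ and $m=2$, and if also $f\in C^3(\R)$, $u_1\in W^{2,2}(\Om)$ and $u_2\in W_0^{1,2}(\Om)$, then $u$ is the maximal strong solution in the sense of \cite[Definition 2.1]{NW}, with the same $\tm$.
\end{itemize}
\end{theo}

For example, let $f$ be smooth, convex, linear on $(-\infty,0]$, and equal to $\xi\ln^q\xi$ for large $\xi$. By (ii), all solutions are global if $0<q\le1$. For $q>1$ and $n\le3$, blow-up occurs by \cite[Theorem 1.2]{NW}.

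Our main result identifies the optimal constant in (i) for the physical problem. It needs no symmetry or sign condition, and it allows the singularity to lie on the boundary.

\begin{theo}\label{T2}
There is an absolute constant $\eta>0$ with the following property. Let $n\le3$, assume \eqref{exf} and \eqref{init} with $m=2$, and suppose that $\tm<\infty$. Then either
\begin{equation}\label{alt1}
 (\tm-t)\max_{\overline\Om}u(\cdot,t)\to\frac\tau k
 \quad\mbox{and}\quad
 (\tm-t)\min_{\overline\Om}u(\cdot,t)\to0\qquad\mbox{as }t\nearrow\tm,
\end{equation}
or
\begin{equation}\label{alt2}
 \limsup_{t\nearrow\tm}\,(\tm-t)\|u(\cdot,t)\|_{L^\infty(\Om)}\ge(1+\eta)\frac\tau k.
\end{equation}
In particular, this upper limit is never smaller than $\frac\tau k$.
\end{theo}

The constant $\frac\tau k$ cannot be improved for any domain or any choice of the parameters.

\begin{theo}\label{T3}
Let $n\ge1$, and assume \eqref{exf}. For each $m$ as in \eqref{f} there are data fulfilling \eqref{init} for which $\tm<\infty$ and \eqref{alt1} holds.
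\end{theo}

Neither \eqref{NW} nor \eqref{alt2} says anything about the sign of the singularity. Our last result excludes blow-up through negative values alone.

\begin{theo}\label{T4}
Under the assumptions of Theorem \ref{T2}, there exists $C>0$ such that
\[
 \int_0^t\max_{\overline\Om}u(\cdot,s)\,ds\ge\frac{\tau}{4k}\ln\frac1{\tm-t}-C\qquad\mbox{for all }t\in(0,\tm).
\]
\end{theo}

We do not claim that the factor $\frac14$ is optimal. We also leave open whether Theorem \ref{T2} holds for $n\ge4$, and whether $\|u(\cdot,t)\|_{L^\infty(\Om)}$ must tend to infinity in the case \eqref{alt2}.

Sections \ref{S2} and \ref{S3} contain the proof of Theorem \ref{T1}. Theorem \ref{T2} is reduced by rescaling to a Liouville property, a strategy known from parabolic problems (\cite{MZ1}). Section \ref{S4} provides the necessary compactness. In Section \ref{S5}, a one-dimensional inequality for the nonlinearity is combined with an energy estimate which is localized to a light cone in the other two variables. Sections \ref{S6} and \ref{S7} prove Theorems \ref{T3} and \ref{T4}.

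\section{Local existence and a first extensibility criterion}\label{S2}

After dividing by $\tau$ and rescaling $x$, we may assume that $\tau=\beta=1$. In the case \eqref{exf} we also replace $u$ with $\frac k\tau u$, so that $f(u)=u^2$. We write $\|\cdot\|_p$ for the norm in $L^p(\Om)$, $\Box:=\pa_t^2-\Del$, and
\[
 \tn{u(t)}_m:=\sum_{j=0}^m\|\pa_t^ju(\cdot,t)\|_{W^{m-j,2}(\Om)}.
\]
The value of $C$ may change from line to line.

\begin{defi}\label{DS}
A {\em solution of order $m$} on $[0,T)$ is a function
$u\in\bigcap_{j=0}^mC^j([0,T);W^{m-j,2}(\Om))$
which satisfies the initial and boundary conditions in \eqref{0}, and the equation in the sense of distributions.
\end{defi}

With $g(\xi):=f(\xi)+(\gamma-\al)\xi$, the equation reads $(\pa_t+\gamma)\Box u=(g(u))_{tt}$. It is therefore equivalent to
\begin{equation}\label{sys}
 \Box u=(g(u))_t-\gamma g(u)+r,\qquad r_t+\gamma r=\gamma^2g(u),
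\end{equation}
where $r(\cdot,0)=r_0:=u_2-\Del u_0-g'(u_0)u_1+\gamma g(u_0)\in W^{m-2,2}(\Om)$. In terms of $V:=(u,u_t-g(u),r)$, this becomes
\begin{equation}\label{V}
 V'=\A V+(1,-\gamma,\gamma^2)\,g(u),\qquad \A(u,q,r):=(q,\Del u+r,-\gamma r).
\end{equation}
The operator $\A$, with domain $W_0^{1,2}\times L^2\times L^2$, is a bounded perturbation of the generator of the wave group. Hence it generates a $C_0$-group on $\HH:=L^2(\Om)\times W^{-1,2}(\Om)\times L^2(\Om)$.

We use the following standard form of linear regularity theory.

\begin{lem}\label{lin}
Let $m\ge2$ and $0<T\le T_0$. Let $F,F_t\in W^{m-2,2}(\Om\times(0,T))$, $y_0\in W^{m,2}(\Om)$ and $y_1\in W^{m-1,2}(\Om)$, and put $y_{j+2}:=\Del y_j+\pa_t^jF(\cdot,0)$. If $y_j\in W_0^{1,2}(\Om)$ for $j\le m-1$, then the solution of the Dirichlet problem for $\Box y=F$ with data $(y_0,y_1)$ lies in $\bigcap_{j=0}^mC^j([0,T];W^{m-j,2}(\Om))$, and
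\[
 \tn{y(t)}_m\le C(m,\Om,T_0)\Big\{\tn{y(0)}_m+\int_0^t\tn{F_t(s)}_{m-2}\,ds\Big\}.
\]
\end{lem}
\proof
By the compatibility conditions, $\pa_t^jy$ is the finite-energy solution with source $\pa_t^jF$ and data $(y_j,y_{j+1})$, for each $j\le m-1$. The energy inequality controls $\pa_t^my$ in $L^2$ and $\pa_t^{m-1}y$ in $W^{1,2}$. Now apply elliptic regularity to $\Del\pa_t^jy=\pa_t^{j+2}y-\pa_t^jF$ for $j=m-2,\dots,0$.
\qed

This suffices to obtain \eqref{NW} in every dimension.

\begin{lem}\label{loc}
Assume \eqref{f} and \eqref{init}. Then there is a unique maximal solution of order $m$. It satisfies \eqref{NW} and the statement in Theorem \ref{T1} (iii).
\end{lem}
\proof
Let $S$ be the set of all $v\in\bigcap_jW^{j,\infty}((0,T);W^{m-j,2}(\Om))$ such that $\tn{v(t)}_m\le R$ a.e.\ and $\pa_t^jv(\cdot,0)=u_j$ for $j\le m-1$. It is closed in $C^0([0,T];L^2(\Om))$, and it is nonempty if $R$ is large in terms of the norms of the data. As $m>\frac n2$, the Sobolev product rules give $\tn{g(v)(t)}_m\le C(R)$ on $S$. Map $v$ to the solution of \eqref{sys} with $g(v)$ in place of $g(u)$. By Lemma \ref{lin}, this maps $S$ into itself for large $R$ and small $T$. By Duhamel's formula for \eqref{V}, its Lipschitz constant in $C^0([0,T];L^2(\Om))$ is at most $C(R)T$. This gives existence and uniqueness, and shows that a solution can be continued as long as $\tn{u(t)}_m$ stays bounded.

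Suppose that $\tm<\infty$ and that $u$ is bounded. On $Q_t:=\Om\times(0,t)$, Moser's inequality \cite{Moser} states that $\|g(u)\|_{W^{m,2}(Q_t)}\le C\|u\|_{W^{m,2}(Q_t)}$, where $C$ depends on $u$ only through $\sup|u|$. By rescaling time, $C$ is uniform in $t\in(\frac12\tm,\tm)$. For such $t$, Lemma \ref{lin} yields
\[
 \tn{u(t)}_m^2\le C+C\|g(u)\|^2_{W^{m,2}(Q_t)}\le C+C\int_0^t\tn{u(s)}_m^2\,ds.
\]
Gronwall's lemma now contradicts maximality, so \eqref{NW} holds.

In the situation of (iii), \cite[Lemma 2.5]{NW} provides a strong solution on an interval $[0,T^*)$ such that $\|\na u_{tt}\|_2+\|\Del u_t\|_2+\|\Del u\|_2$ is unbounded if $T^*<\infty$. Strong solutions are of order 2, so $T^*\le\tm$. If $T^*<\tm$, then $\tn{u}_2$ is bounded on $[0,T^*]$. The right-hand side $F$ of the first equation in \eqref{sys} then satisfies
\[
 \|F_{tt}\|_2\le C\big(1+\|u_{ttt}\|_2+\|u_t\|_6\|u_{tt}\|_3+\|u_t\|_6^3\big)\le C\big(1+\|u_{ttt}\|_2+\|\na u_{tt}\|_2\big).
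\]
The energy inequality for $u_{tt}$ thus bounds $u_{ttt}$, $\na u_{tt}$ and $\Del u_t=u_{ttt}-F_t$ in $L^2(\Om)$ up to $T^*$, a contradiction.
\qed

\section{Estimates for time differences. Proof of Theorem \ref{T1}}\label{S3}

The space-time inequality just used only sees the supremum of $|u|$. To obtain an integral in time, we work with finite differences of an order higher than the regularity being measured.

In this section, $T:=\tm$ is finite. We extend $V$ to negative times by $V(t):=\chi(t)\sum_{i=1}^{m+1}a_iV(-it)$. Here $\chi$ is a cutoff with small support which equals 1 near 0, and $\sum_ia_i(-i)^j=1$ for $0\le j\le m$. Then $V\in C^m((-\infty,T);\HH)$, and its first component $u$ is bounded for $t\le0$. Moreover, \eqref{V} holds up to an additional source $E$ which is bounded in $\HH$ and vanishes for $t\ge0$. We fix $\vartheta\in(\frac n2,m)$, write $\del_hV(t):=V(t)-V(t-h)$, and define the finite quantities
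\[
 M(t):=\|u(\cdot,t)\|_\infty,\qquad M^*(t):=\sup_{s\le t}M(s),\qquad
 N(t):=1+\sup_{s\le t,\ h>0}h^{-\vartheta}\|\del_h^mV(s)\|_\HH.
\]

\begin{lem}\label{diff}
There is a finite measure $\mu$ on $[0,\infty)$ such that for all $t<T$ and $h>0$,
\[
 \|\del_h^mg(u)(t)\|_2\le N(t)h^\vartheta\int\Lambda\big(M(t-h\lam)\big)\,d\mu(\lam).
\]
\end{lem}
\proof
We first show that for $1\le j\le i\le m$ there is a finite measure $\mu_{ij}$ on $[0,\infty)$ with
\begin{equation}\label{march}
 \|\del_h^iu(t)\|_{2m/j}\le\big(N(t)h^\vartheta\big)^{\frac jm}\int M(t-h\lam)^{1-\frac jm}\,d\mu_{ij}(\lam).
\end{equation}
For $i=m$, this is interpolation between $L^2$ and $L^\infty$. To lower $i$ we follow the proof of Marchaud's inequality (\cite[Chapter 2]{DL}). Let $S_h:=1-\del_h$ be the backward shift, and define the polynomial $p_i$ by $2^i-(1+X)^i=(1-X)p_i(X)$. Then $2^i\del_h^i=\del_{2h}^i+p_i(S_h)\del_h^{i+1}$. As $u$ is bounded on $\Om\times(-\infty,t]$, iteration gives
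\[
 \del_h^iu=\sum_{l\ge0}2^{-i(l+1)}p_i(S_{2^lh})\,\del_{2^lh}^{i+1}u.
\]
Since $\vartheta j/m<i$, the series $\sum_l2^{-l(i-\vartheta j/m)}$ converges. Thus \eqref{march} follows by downward induction on $i$.

Next, let $\overline M:=\max_{0\le i\le m}M(t-ih)$. For fixed $x$, let $P$ be the polynomial of degree at most $m$ with $P(i)=u(x,t-ih)$ for $0\le i\le m$. On $[0,m]$ we have $|P|\le C\overline M$ and
$|P^{(j)}|\le C\sum_{i=0}^{m-j}|\del_h^ju(x,t-ih)|$.
Let $\tilde g$ equal $g$ on $[-\overline M,\overline M]$, and continue it outside by its Taylor polynomials of degree $m$ at the endpoints. Then for $1\le l\le m$,
\[
 |\tilde g^{(l)}(P)|\le C\Lambda_l(\overline M)\ \mbox{ on }[0,m],\qquad\mbox{where}\quad
 \Lambda_l(\xi):=\sum_{i=l}^m\xi^{i-l}\max_{[-\xi,\xi]}|g^{(i)}|.
\]
We estimate $|\del_h^mg(u)|\le\max_{[0,m]}|(\tilde g\circ P)^{(m)}|$ and use the chain rule, H\"older's inequality and \eqref{march} with $i=j$. This bounds $\|\del_h^mg(u)(t)\|_2$ by $N(t)h^\vartheta$ times a finite sum of integrals, against fixed finite product measures, of
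\[
 \Lambda_l(\overline M)\prod_{i=1}^lM(t-h\lam_i)^{1-\frac{j_i}m},\qquad j_1+\dots+j_l=m.
\]
The exponents add up to $l-1$, and $\xi^{l-1}\Lambda_l(\xi)\le C\Lambda(\xi)$. By monotonicity, each such expression is at most $C\sum_{i=0}^m\Lambda(M(t-ih))+C\sum_{i=1}^l\Lambda(M(t-h\lam_i))$.
\qed

Although $N$ measures only regularity in time, it controls the amplitude.

\begin{lem}\label{sup}
There is $C>0$ such that $M^*(t)\le CN(t)\big(1+\int_0^t\Lambda(M)\big)^{n/4}$ for all $t\in[\frac T2,T)$.
\end{lem}
\proof
Let $Z\in W^{m,2}(\Om)\cap W_0^{1,2}(\Om)\subset L^\infty(\Om)$ solve $-\Del Z=r_0$. By \eqref{sys}, $\tilde u:=u-e^{-\gamma t}Z$ satisfies
\begin{equation}\label{ut}
 \Del\tilde u=u_{tt}-(g(u))_t+\gamma g(u)-\gamma^2\int_0^te^{-\gamma(t-s)}g(u(s))\,ds.
\end{equation}
Fix $\omega\in C_0^\infty((\frac12,1))$ with integral 1. For $h\le h_0:=\frac T{2m}$ and $t\ge\frac T2$, put
\[
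 J_h\tilde u(t):=\tilde u(t)-\int\omega(\lam)\,\del_{\lam h}^m\tilde u(t)\,d\lam=\int\kappa(\lam)\tilde u(t-h\lam)\,d\lam,
\]
where $\kappa\in C_0^\infty((\frac12,m))$ does not depend on $h$. The function $y_h:=J_{h/2}\tilde u-J_h\tilde u$ satisfies
\[
 \|y_h\|_2\le CN(t)h^\vartheta\qquad\mbox{and}\qquad
 \|\Del y_h\|_\infty\le Ch^{-2}M^*(t)\Big(1+\int_0^t\Lambda(M)\Big).
\]
For the second bound we moved the time derivatives in \eqref{ut} onto $\kappa$ and used $\|g(u)\|_\infty\le CM\Lambda(M)$.

By Kato's inequality, the zero extension of $|y_h|$ satisfies $\Del|y_h|\ge-\|\Del y_h\|_\infty$ in $\R^n$. The mean value inequality gives $\|y_h\|_\infty\le CR^{-n/2}\|y_h\|_2+R^2\|\Del y_h\|_\infty$ for all $R>0$. Optimizing in $R$, we obtain
\[
 \|y_h\|_\infty\le Ch^{\frac{4\vartheta-2n}{n+4}}N(t)^{\frac4{n+4}}\Big\{M^*(t)\Big(1+\int_0^t\Lambda(M)\Big)\Big\}^{\frac n{n+4}}.
\]
The power of $h$ is positive, and $\tilde u=J_{h_0}\tilde u+\sum_{l\ge0}y_{2^{-l}h_0}$. The first term is bounded, because it involves only times before $T-\frac{h_0}2$. The claim follows by summing, taking the supremum over earlier times and using Young's inequality.
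\qed

\proofof{T1}
For $t\ge\frac T2$ we have $\del_h^mE(t)=0$ unless $h>h_0$, so $\|\del_h^mE(t)\|_\HH\le Ch^\vartheta$. We apply $\del_h^m$ to \eqref{V} and use Duhamel's formula and Lemma \ref{diff}. This gives $c_1\ge1$ such that
\[
 N(t)\le c_1N(t_1)+c_1N(t)\sup_{\lam\ge0}\int_{t_1}^t\Lambda\big(M(s-\lam)\big)\,ds
 \qquad\mbox{for }\frac T2\le t_1\le t<T.
\]
Hence $N(t)\le2c_1N(t_1)$ whenever the supremum is at most $\frac1{2c_1}$. If $\Lambda(M)\in L^1((0,T))$, this is the case for some $t_1$ and all $t\in(t_1,T)$, by absolute continuity of the integral. Then $u$ is bounded by Lemma \ref{sup}, contrary to Lemma \ref{loc}. This proves \eqref{ext}.

In general, let $B(t):=\int_0^t\Lambda(M^*)$. Splitting $[\frac T2,t]$ into intervals on which $B$ increases by $\frac1{2c_1}$, and one remaining interval, we get $N\le Ce^{CB}$. Lemma \ref{sup} then yields $c_2>0$ with
\begin{equation}\label{log}
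 M^*\le e^{Y}\quad\mbox{on }[\tfrac T2,T),\qquad\mbox{where }Y:=c_2(1+B).
\end{equation}
If the conclusion of (i) failed, we would have $(T-t)\Lambda(M^*(t))\to0$. By \eqref{log}, then $M^*(t)=O((T-t)^{-\eps})$ for every $\eps>0$, contradicting \eqref{ext}. Finally, $Y'\le c_2\Lambda(e^Y)$, and $Y\to\infty$ as $t\nearrow T$. So $T<\infty$ forces $\int^\infty dY/\Lambda(e^Y)<\infty$, which proves (ii). The remaining claims are in Lemma \ref{loc}.
\qed

\section{Scale-invariant bounds for slowly growing solutions}\label{S4}

From now on $f(u)=u^2$. The function $\rho:=\Box u-2uu_t$ satisfies
\begin{equation}\label{rho}
 \rho_t+\gamma\rho=(\gamma-\al)u_{tt}-2\gamma uu_t.
\end{equation}
We show that a bound for $u$ close to $(\tm-t)^{-1}$ implies the matching bounds for two derivatives, and that $\rho$ is of lower order. Only time derivatives of the equation are taken, so the boundary causes no difficulty.

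\begin{lem}\label{bounds}
Let $n\le3$, let $u$ be of order 2 with $T:=\tm<\infty$, and suppose that
$\limsup_{t\nearrow T}(T-t)\|u(\cdot,t)\|_\infty<\frac{11}{10}$.
Then there is $C>0$ such that for all $x_0\in\R^n$ and all small $\del>0$,
\begin{equation}\label{sc}
 \int_{\Om\cap B_\del(x_0)}\Big\{|D_{x,t}^2u|^2+\del^{-2}|D_{x,t}u|^2+\del^{-1}\rho^2\Big\}(\cdot,T-\del)\le C\del^{n-6}.
\end{equation}
\end{lem}
\proof
Take $t_0\ge T-1$ close to $T$, and let $T'\in(t_0,T)$ and $\del\in(0,1)$. With $\sig:=T'-t$ we have $|u|\le\frac{11}{10\sig}$ on $(t_0,T')$. Put
\[
 \psi:=\sig^6\Big(\sig+\del+\frac{|x-x_0|}{18}\Big)^{-\frac92}\qquad\mbox{and}\qquad\vp:=\sig\psi.
\]
Direct differentiation gives
\begin{equation}\label{w}
 -\vp_t-|\na\vp|\ge\frac94\psi,\qquad \psi_t\le0,\qquad |\psi_t|+|\na\psi|\le\frac{C\psi}\sig.
\end{equation}
Below, double integrals are over $\Om\times(t_0,T')$, and constants do not depend on $T'$, $\del$ or $x_0$. The function $z:=u_t$ is a finite-energy Dirichlet solution of
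\[
 \Box z=H:=2uz_t+2z^2+\rho_t\in C^0([t_0,T'];L^2(\Om)).
\]
We abbreviate
\begin{gather*}
 K:=\iint\psi z_t^2,\qquad P:=\iint\psi|\na z|^2,\qquad A:=\iint\psi\sig^{-2}z^2,\\
 Z:=\iint\psi\sig^2z^4,\qquad I:=1+\iint\psi\sig^{-6}\le C\del^{n-\frac72}.
\end{gather*}
By H\"older's inequality,
\begin{equation}\label{AZ}
 A\le(ZI)^{\frac12}\qquad\mbox{and}\qquad\iint\psi|z|^3\le Z^{\frac34}I^{\frac14}.
\end{equation}
Writing $z^4=z^3u_t$ and integrating by parts in time, we find $Z\le C+C(ZK)^{1/2}+CZ^{3/4}I^{1/4}$. Therefore
\begin{equation}\label{Z}
 Z\le C(K+I).
\end{equation}
Integrating \eqref{rho} and using $\psi_t\le0$, we also obtain
\begin{equation}\label{rho2}
 \sup_t\io\psi\rho^2+\iint\psi\rho_t^2\le C+c_1(K+A),
\end{equation}
where $c_1$ depends only on $\al$ and $\gamma$. As $\sig\le T-t_0$, we can thus fix $t_0$ such that
\begin{equation}\label{rho3}
 \iint|\rho_t|\big(\vp|z_t|+\psi|z|\big)\le C+\frac{K+A}{200}.
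\end{equation}

We now use the energy identity for $z$ with weight $\vp$, and integrate $2\vp z^2z_t=\frac23\vp(z^3)_t$ by parts. By \eqref{w} and \eqref{AZ},
\[
 \frac98(K+P)\le C+\iint\vp Hz_t\le C+\frac{11}5K+CZ^{\frac34}I^{\frac14}+\iint\vp|\rho_tz_t|.
\]
Testing the same equation by $\psi z$ gives
\[
 K-P\le C+C\big(A(K+P)\big)^{\frac12}+2Z^{\frac34}I^{\frac14}+\iint\psi|\rho_tz|.
\]
Since $\frac98(K+P)-\frac{11}5K+\frac{11}{10}(K-P)=\frac1{40}(K+P)$, these two estimates and \eqref{rho3} imply
$K+P\le C(1+A+Z^{3/4}I^{1/4})$.
By \eqref{AZ}, \eqref{Z} and Young's inequality, it follows that $K+P+A+Z\le CI$.

Now $\iint\vp|Hz_t|\le CI$ and $\iint|\pa_t(\psi\sig^{-1}z^2)|\le C(A+K)$. The energy identity and \eqref{rho2} therefore yield
\[
 \sup_t\io\Big\{\vp\,(z_t^2+|\na z|^2)+\psi\sig^{-1}z^2+\psi\rho^2\Big\}\le C\del^{n-\frac72}.
\]
We evaluate this at $t=T-\del$ and let $T'\nearrow T$. Then $\psi\ge c\del^{3/2}$ on $B_\del(x_0)$, which gives the bounds in \eqref{sc} for $u_{tt}$, $\na u_t$, $u_t$ and $\rho$. The bounds for $\na u$ and $D_x^2u$ follow from $\Del u=u_{tt}-2uu_t-\rho$, from $|u|\le C/\del$, and from the interior and boundary $W^{2,2}$ estimates at scale $\del$.
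\qed

\section{A Liouville property. Proof of Theorem \ref{T2}}\label{S5}

In this section $t<0$ and $\sig:=-t$. Let $\Pi$ be either $\R^3$ or $\{x_3>0\}$. Rescaling will lead to continuous functions $u$ on $\overline\Pi\times(-\infty,0)$ such that
\begin{equation}\label{anc}
\left\{\begin{array}{l}
 \Box u=(u^2)_t\ \mbox{ in }\Pi\times(-\infty,0),\qquad u=0\ \mbox{ on }\pa\Pi,\qquad |u|\le\dfrac{1+\eta}\sig,\\[3mm]
 \displaystyle\int_{\Pi\cap B_\sig(x_0)}\big\{|D^2_{x,t}u|^2+\sig^{-2}|D_{x,t}u|^2\big\}\le C\sig^{-3}
 \quad\mbox{for all $x_0$ and a.e.\ }t<0.
\end{array}\right.
\end{equation}
To classify them we use the weight $\zeta(x_1):=e^{-|x_1|/R}$, $R>0$.

For nonnegative $v$ with compact support in $\R$ one has $\int(v^2)''v''=2\int v\,(v'')^2\ge0$. Positivity of this kind for fourth-order operators was studied by Langer and Maz'ya \cite{LM}. We need a quantitative version, and the size of its constant matters.

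\begin{lem}\label{1D}
There is an absolute constant $C$ such that if $G>0$, and if $v\in W^{2,2}_{loc}(\R)$ satisfies $0\le v\le G$ and $\int_\R\zeta\{(v'')^2+(v')^4\}<\infty$, then
\[
 \int_\R\zeta\,|(v^2)''|^2\le\frac{51}{10}G\int_\R\zeta\,(v^2)''v''+CG^4R^{-3}.
\]
\end{lem}
\proof
By homogeneity we may take $G=1$. Write $p:=v'$, $q:=v''$, $D:=\int\zeta vq^2$ and $Y:=R^{-1}\int\zeta|p|^3$. We have the identity
\[
 10vq^2-(2vq+2p^2)^2+\Big(\big(4v+\tfrac43v^2\big)p^3\Big)'
 =v\Big\{(10-4v)q^2+4(1+v)p^2q+\tfrac83p^4\Big\}.
\]
Its right-hand side is nonnegative, because $16(1+v)^2\le64\le\frac{32}3(10-4v)$. Integrating it against $\zeta$, and doing the same with $(v^2)''v''=2vq^2+\frac23(p^3)'$, we obtain
\[
 \int\zeta|(v^2)''|^2\le10D+\frac{16}3Y\qquad\mbox{and}\qquad\int\zeta(v^2)''v''\ge2D-\frac23Y.
\]
So it suffices to prove $9Y\le\frac15D+CR^{-3}$. From
$\int\zeta p^4=-3\int\zeta vp^2q-\int\zeta'vp^3$
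we get $\int\zeta p^4\le9D+2Y$. By Young's inequality, $Y\le\kappa\int\zeta p^4+C(\kappa)R^{-3}$ for every $\kappa>0$. The claim follows for small $\kappa$.
\qed

The second ingredient is linear. Write $x=(x_1,x')$ with $x'\in\R^2$, and let $\av{h}$ and $\av{h}_\pa$ denote the integrals of $\zeta h$ over the cylinder $\{|x'|<\sig\}$ and over its boundary. This cylinder is a union of whole lines, on each of which Lemma \ref{1D} can be used. We fix
\[
 \eps:=10^{-3}\qquad\mbox{and}\qquad\theta:=\tfrac12+\eps.
\]
Given a function $w$, we put $y:=\sig^{1/2}w$ and
\begin{align*}
 \F&:=\av{\frac{\sig^2}2\big(y_t^2+|\na y|^2\big)-\frac18y^2-\eps\sig yy_t}+\frac\sig2\av{y^2}_\pa,\\
 Q&:=\sig\av{|\na y|^2}+\frac38\av{y^2}_\pa,\qquad\qquad \D:=Q+\sig\av{y_t^2}.
\end{align*}

\begin{lem}\label{cone}
There is an absolute constant $c_0\ge1$ with the following property. Let $w$ be smooth on $\R^3\times(-\infty,0)$, bounded together with its derivatives locally in time, and let $F:=\Box w-\frac2\sig w_t$. Then
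\begin{equation}\label{equiv}
 c_0^{-1}\sig\D\le\F\le c_0\sig\D,\qquad \av{\sig^2w_t^2+w^2}\le c_0\D,
\end{equation}
and
\begin{equation}\label{dF}
 \F'+\eps\D\le\frac{c_0}R\F+\av{\sig^3F\Big(w_t-\frac\theta\sig w\Big)-\frac{13}{20}w^2}.
\end{equation}
\end{lem}
\proof
On the unit disc, the field $X:=(\frac13+\frac{|x'|^2}{24})x'$ satisfies ${\rm div}X-|X|^2\ge\frac23$, and its normal component on the circle is $\frac38$. We integrate ${\rm div}(Xy^2)\ge({\rm div}X-|X|^2)y^2-|\na_{x'}y|^2$ and rescale to find
\begin{equation}\label{robin}
 Q\ge\frac2{3\sig}\av{y^2}=\frac23\av{w^2}.
\end{equation}
Together with $\sig^{1/2}w_t=y_t+\frac y{2\sig}$, this implies \eqref{equiv}.

Next,
\[
 \Box y=\frac{y_t}\sig+\frac y{4\sig^2}+\sig^{\frac12}F.
\]
With $L:=\pa_t-\pa_{|x'|}$, we have $\av{h}'=\av{h_t}-\av{h}_\pa$ and $\av{h}_\pa'=\av{Lh-h/\sig}_\pa$. The four parts of $\F$ therefore satisfy
\begin{align*}
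 \frac d{dt}\,\frac{\sig^2}2\av{y_t^2+|\na y|^2}
 &\le\av{-\sig|\na y|^2+\tfrac14yy_t+\sig^{\frac52}Fy_t}-\tfrac12\av{(\sig Ly)^2}_\pa+\tfrac{\sig^2}R\av{|y_ty_{x_1}|},\\
 -\frac d{dt}\,\frac18\av{y^2}&=-\tfrac14\av{yy_t}+\tfrac18\av{y^2}_\pa,\\
 -\frac d{dt}\,\eps\sig\av{yy_t}
 &\le\eps\av{-\sig y_t^2+\sig|\na y|^2-\sig^{\frac32}Fy}+\eps\av{\sig yLy}_\pa+\tfrac{\eps\sig}R\av{|yy_{x_1}|},\\
 \frac d{dt}\,\frac\sig2\av{y^2}_\pa&=\av{\sig yLy-y^2}_\pa.
\end{align*}
The boundary integrands add up to
\[
 -\tfrac12(\sig Ly)^2+(1+\eps)\sig yLy-\tfrac78y^2\le-\tfrac38(1-3\eps)y^2.
\]
After enlarging $c_0$, we conclude that
\[
 \F'+\eps\sig\av{y_t^2}+(1-3\eps)Q\le\frac{c_0}R\F+\av{\sig^3F\Big(w_t-\frac\theta\sig w\Big)}.
\]
As $\frac23(1-4\eps)>\frac{13}{20}$, \eqref{dF} follows from \eqref{robin}.
\qed

The constants in these two lemmas are compatible, with a small margin.

\begin{lem}\label{tang}
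Let $\eta:=\frac\eps{8c_0}$. Then every solution of \eqref{anc} is independent of $x_1$.
\end{lem}
\proof
If $\Pi$ is the half-space, we extend $u$ oddly in $x_3$ and put $h:=u^2\,{\rm sgn}\,x_3$. Otherwise we put $h:=u^2$. In both cases $\Box u=h_t$ in $\R^3\times(-\infty,0)$. By \eqref{anc}, the integral
\[
 w(\cdot,t):=\int_{-\infty}^tu_{x_1x_1}(\cdot,s)\,ds
\]
converges in $L^2_{loc}$, and $u_t$ and $h$ tend to zero in $L^2_{loc}$ as $t\to-\infty$. Hence $\Box w=h_{x_1x_1}$. By \eqref{anc} and the Sobolev inequality,
\[
 \int_{B_\sig(x_0)}\big\{\sig^{-2}w^2+w_t^2+\sig^2|\Box w|^2\big\}\le C\sig^{-3}.
\]
We mollify the equation for $w$ and test it by the mollified $w$ times the square of a cutoff. This shows that $\na w\in L^2_{loc}$, and that
\begin{equation}\label{cacc}
 \int_{-2R}^{-R}\int_{B_R(x_0)}\big\{R^{-2}w^2+w_t^2+|\na w|^2\big\}\le CR^{-2}
 \qquad\mbox{for all $x_0$ and }R>0.
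\end{equation}
By mollification and the trace inequality, Lemma \ref{cone} remains valid for $w$, with \eqref{dF} holding in integrated form between almost all pairs of times.

Let $v:=\frac{1+\eta}\sig-u$, so that $0\le v\le G:=\frac{2(1+\eta)}\sig$. In $\Pi$ we have
\[
 w_t=-v_{x_1x_1}\qquad\mbox{and}\qquad F_0:=F-\frac{2\eta}\sig w_t=(v^2)_{x_1x_1}.
\]
On almost every line in $\Pi$ parallel to the $x_1$-axis, Lemma \ref{1D} thus gives
\[
 \sig^3\int\zeta F_0w_t\,dx_1\le-\frac{5\sig^4}{51(1+\eta)}\int\zeta F_0^2\,dx_1+CR^{-3}.
\]
The same holds on reflected lines, where $F_0$ and $w_t$ both change sign. Moreover,
\[
 \theta\sig^2|F_0w|\le\frac{13}{20}w^2+\frac5{13}\theta^2\sig^4F_0^2
 \qquad\mbox{and}\qquad 51(1+\eta)\theta^2<13.
\]
So the last term in \eqref{dF}, with $F_0$ in place of $F$, is at most $C\sig^2R^{-3}$. By \eqref{equiv}, the contribution of $F-F_0$ is at most $4\eta c_0\D=\frac\eps2\D$. With $\kappa:=\frac\eps{2c_0}$ we arrive at
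\[
 \F'+\frac\kappa\sig\F\le\frac{c_0}R\F+C\sig^2R^{-3}.
\]
By \eqref{cacc} and the trace inequality, the mean of $\F$ over $(-2R,-R)$ is bounded independently of $R$. Integrating from a suitable time in this interval, we obtain $\F(t)\le C(\sig/R)^\kappa$ for a.e.\ $t\in(-R,0)$.

Letting $R\to\infty$ and using \eqref{equiv}, we see that $w=0$ for $|x'|<\sig$. The axis of the cylinder can be moved arbitrarily, so $w\equiv0$. Thus $u_{x_1x_1}=0$, and the claim follows since $u(\cdot,t)$ is bounded.
\qed

What remains is at most one-dimensional.

\begin{lem}\label{liou}
Let $u$ solve \eqref{anc}, with $\eta$ as in Lemma \ref{tang}. Then either $u\equiv0$, or $\Pi=\R^3$ and $u=\frac1{\sig+c}$ for some $c\ge0$.
\end{lem}
\proof
If $\Pi=\R^3$, Lemma \ref{tang} applies to each coordinate, so $u$ depends only on $t$. Then $u_t-u^2$ is constant, and it vanishes because it decays as $t\to-\infty$. This gives the claim.

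In the half-space, $u$ depends only on $t$ and on $x_3$, which we now call $x$. We apply d'Alembert's formula to the odd extension and let the initial time tend to $-\infty$. By \eqref{anc}, the contribution of the data vanishes in the limit. Thus
\begin{equation}\label{dal}
 u(x,t)=\frac12\int_{-\infty}^t\big\{h(x+t-s,s)+h(x-t+s,s)\big\}\,ds,\qquad h=u^2\,{\rm sgn}\,x.
\end{equation}
Fix $\ell>0$, and let $b$ be the supremum of $\sig|u|$ over $\{|x|\le\sig+\ell,\ \sig\ge\ell\}$. This set contains the backward characteristics through its points. At such a point with $x\ge0$, the second term in \eqref{dal} is nonpositive for $s<t-x$, and $x\le2\sig$. Hence
\[
 -\frac{b^2}{2\sig}\le u(x,t)\le\frac{b^2}2\Big(\frac2\sig-\frac1{\sig+x}\Big)\le\frac{5b^2}{6\sig}.
\]
So $b\le\frac56b^2$, and $b\le1+\eta<\frac65$ forces $b=0$. By \eqref{dal} and Gronwall's lemma, $u$ then vanishes on all of $\{|x|\le\sig+\ell\}$. Since $\ell$ was arbitrary, $u\equiv0$.
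\qed

\proofof{T2}
Take $\eta$ from Lemma \ref{tang}, write $T:=\tm$, and suppose that \eqref{alt2} fails. Given $x_j\in\overline\Om$ and $\del_j\searrow0$, let
\[
 u^{(j)}(x,t):=\del_j\,u(x_j+\del_jx,\,T+\del_jt),
\]
extended by zero outside the rescaled domain. By Lemma \ref{bounds}, locally uniformly in $t<0$, these functions are bounded in $W^{1,6}_{loc}(\R^n)$ and their time derivatives are bounded in $L^2_{loc}(\R^n)$. As $n\le3$, a subsequence converges locally uniformly. We may also assume that the rescaled domains converge to $\R^n$ or to a half-space.

By \eqref{sc}, the rescaled error $\del_j^3\rho$ is $O(\del_j^{1/2})$ in $L^2_{loc}$, and the other bounds pass to the limit by lower semicontinuity. After a rigid motion, and after adding dummy variables if $n<3$, the limit solves \eqref{anc}. Lemma \ref{liou} shows that along a subsequence,
\begin{equation}\label{lim}
 \del_j\,u(x_j,T-\lam\del_j)\to\frac1{\lam+c}\qquad\mbox{uniformly in }\lam\in[1,2],\quad\mbox{for some }c\in[0,\infty].
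\end{equation}
Choosing minimum points $x_j$, we obtain the second statement in \eqref{alt1}.

Now let $\mu(\del):=\del\max u(\cdot,T-\del)$ and $b^*:=\limsup_{\del\searrow0}\mu(\del)$. Then $b^*\le1$ by \eqref{lim}, and $b^*>0$ by Theorem \ref{T1} (i). Along a sequence realizing $b^*$ we have $\frac1{1+c}=b^*$. Taking $\lam=2$ gives $b^*\ge\frac2{2+c}=\frac{2b^*}{1+b^*}$, so $b^*=1$.

Finally, let $0<b'<b<1$. If $\frac1{1+c}\ge b$, then $\frac\lam{\lam+c}\ge b$ for $\lam\in[1,2]$, and $\frac2{2+c}>b$. Arguing by contradiction with \eqref{lim}, we therefore find $\del_0>0$ such that for $\del<\del_0$,
\[
 \mu(\del)\ge b\qquad\mbox{implies}\qquad\mu(2\del)\ge b\quad\mbox{and}\quad\mu\ge b'\ \mbox{ on }[\del,2\del].
\]
There are arbitrarily small $\del$ with $\mu(\del)\ge b$, so iteration gives $\mu\ge b'$ on $(0,\del_0)$. Hence $\mu(\del)\to1$, which completes the proof of \eqref{alt1}.
\qed

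\section{Blow-up at the minimal rate. Proof of Theorem \ref{T3}}\label{S6}

We refine an ODE ansatz and then solve backward from the singularity, following the method used by Cazenave, Martel and Zhao \cite{CMZ} for power sources. In the reversed time $s$, the equation becomes
\[
 \mathcal P(u):=(u_s-\al u+u^2)_{ss}-(\pa_s-\gamma)\Del u=(\pa_s-\gamma)\Box u+(g(u))_{ss}=0.
\]
Let $S^l$ be the class of smooth functions $h$ on $\overline\Om\times(0,1]$ such that $\pa_s^j\pa_x^\nu h=O(s^{l-j-\kappa})$ for all $j$, $\nu$ and $\kappa>0$. We may assume that $0\in\Om$. Take $\chi\in C_0^\infty(\Om;[0,1])$ equal to 1 near 0, and set
\[
 b(s):=\int_0^se^{\al s'}ds',\qquad D(x,s):=e^{-1/|x|}+\chi(x)b(s),\qquad U_0:=\frac{D_s}D.
\]
Then $U_{0s}-\al U_0+U_0^2=0$, and $0\le U_0\le e^{\al s}/b(s)$, the upper bound being attained at $x=0$. Moreover, $D\ge cs$ and $|\pa_s^j\pa_x^\nu D|\le CDs^{-j-\kappa}$ for every $\kappa>0$, where $\kappa=0$ is allowed if $\nu=0$. It follows that $U_0\in S^{-1}$, and that
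\begin{equation}\label{U0}
 |D^j_{x,s}U_0|\le C(j)\,s^{-1-j}\qquad\mbox{for all }j\ge0.
\end{equation}

\begin{lem}\label{ansatz}
For each $i\ge0$ there is $U_i$, vanishing for $x\notin{\rm supp}\,\chi$, such that $U_i-U_0\in S^1$ and $\mathcal P(U_i)\in S^{2i-2}$.
\end{lem}
\proof
We have $\mathcal P(U_0)=-(\pa_s-\gamma)\Del U_0\in S^{-2}$. Given $U_i$, we integrate twice, from $s=1$ if $i=0$ and from $s=0$ otherwise, to find $F\in S^{2i}$ with $F_{ss}=-\mathcal P(U_i)$. The function
\[
 h(x,s):=s\int_0^1e^{\al s(1-\lam)}\Big(\frac{D(x,\lam s)}{D(x,s)}\Big)^2F(x,\lam s)\,d\lam
\]
solves $h_s-\al h+2U_0h=F$. The quotient belongs to $S^0$ uniformly in $\lam$, so $h\in S^{2i+1}$. For $U_{i+1}:=U_i+h$ we obtain
\[
 \mathcal P(U_{i+1})=\big(2(U_i-U_0)h+h^2\big)_{ss}-(\pa_s-\gamma)\Del h\in S^{2i},
\]
as required.
\qed

\proofof{T3}
Let $J\ge2$, and let $U:=U_i$ with $2i\ge J+m+1$. Let $W$ be the twofold primitive of $\mathcal P(U)$ from $s=0$, so that $\tn{W(s)}_m\le C(J)s^J$. Then $\mathcal P(U+h)=0$ holds if
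\begin{equation}\label{h}
 \Box h=-H_s-\gamma H-\gamma^2\int_0^se^{\gamma(s-s')}H(s')\,ds',\qquad H:=(2U+h+\gamma-\al)h+W.
\end{equation}
We solve this with zero initial and boundary data, in the space of all $h\in\bigcap_jC^j([0,T];W^{m-j,2}(\Om))$ for which $\|h\|_J:=\sup_ss^{-J}\tn{h(s)}_m$ is finite.

Integration in time gives $\tn{h(s)}_{m-j}\le s^{J+j}\|h\|_J$. If $T$ is small depending on $J$, then $U$ satisfies \eqref{U0} for $j\le m$ with doubled constants. Hence $\tn{Uh(s)}_m\le Cs^{J-1}\|h\|_J$, with $C$ independent of $J$. Also, $\tn{h\tilde h}_m\le C\tn{h}_m\tn{\tilde h}_m$. By Lemma \ref{lin}, on the unit ball both the norm and the Lipschitz constant of the solution map for \eqref{h} are at most $\frac CJ+C(J)T$. Choosing first $J$ large and then $T$ small, we obtain a fixed point $h$.

The function $u(\cdot,t):=(U+h)(\cdot,T-t)$ is a solution of order $m$ on $[0,T)$, so its data satisfy \eqref{init}. It differs from $U_0(\cdot,T-t)$ by a bounded function. Since $se^{\al s}/b(s)\to1$ as $s\searrow0$, we have $\tm=T$ and \eqref{alt1}.
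\qed

\section{The sign of the singularity. Proof of Theorem \ref{T4}}\label{S7}

Where $u$ is negative, the nonlinearity acts as a displacement-dependent damping, of the kind studied for the wave equation in \cite{PZ}. To exploit this we use a lower-order version of the energy in \cite[Lemma 2.3]{NW},
\[
 \G[y]:=\io\Big\{\frac12y_{tt}^2+\frac12|\na y_t|^2+\gamma\na y\cdot\na y_t+2\gamma^2|\na y|^2\Big\}
 \ge\io\Big\{\frac12y_{tt}^2+\frac14|\na y_t|^2+\gamma^2|\na y|^2\Big\}.
\]
Suppose that $y$ has the regularity of a solution of order 2, vanishes on $\pa\Om$, and satisfies $y_{ttt}+\al y_{tt}-\Del y_t-\gamma\Del y=H\in C^0([0,\tm);L^2(\Om))$. Then the energy identity for the wave equation solved by $y_t$ gives
\begin{equation}\label{G}
 \G[y]'\le C\G[y]+\io Hy_{tt}.
\end{equation}

\proofof{T4}
Let $M_+(t):=\max u(\cdot,t)\ge0$ and $\Phi(t):=\exp(4\int_0^tM_+)$. For $v:=\int_0^tu$, \eqref{G} holds with $H=2uu_t+z_1$, where $z_1:=u_2+\al u_1-\Del u_0-2u_0u_1\in L^2(\Om)$. Thus $\G[v]'\le(C+4M_+)\G[v]+C$, and
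\begin{equation}\label{E1}
 \|u_t\|_2^2+\|\na u\|_2^2\le C\Phi.
\end{equation}
For $y=u$ we have $H=2uu_{tt}+2u_t^2$, so that
\[
 \frac d{dt}\Big\{\G[u]-\frac23\io u_t^3\Big\}\le(C+4M_+)\G[u].
\]
By \eqref{E1} and the Sobolev inequality, there is $c_1>0$ with
\[
 \frac23\io|u_t|^3\le\|u_t\|_2^{\frac32}\|u_t\|_6^{\frac32}\le\frac12\G[u]+c_1\Phi^3.
\]
Therefore $Y:=\G[u]-\frac23\io u_t^3+c_1\Phi^3$ satisfies $Y\ge\frac12\G[u]$ and $Y'\le(c_2+8M_+)Y+3c_1\Phi^2\Phi'$ for some $c_2>0$. This gives $(e^{-c_2t}\Phi^{-2}Y)'\le3c_1\Phi'$, and hence $\G[u]\le C\Phi^3$.

In particular, $\|uu_t\|_2\le\|u\|_6\|u_t\|_3\le C\Phi^{3/2}$. The identity
\[
 \Del v_t+\gamma\Del v=u_{tt}+\al u_t-2uu_t-z_1
\]
and the monotonicity of $\Phi$ now show that $\|\Del v\|_2+\|\Del u\|_2\le C\Phi^{3/2}$. By Agmon's inequality and \eqref{E1},
\[
 \|u\|_\infty\le C\|\na u\|_2^{\frac12}\|\Del u\|_2^{\frac12}\le C\Phi.
\]
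So $\Phi(t)\to\infty$ as $t\nearrow\tm$ by Theorem \ref{T1}, while $\Phi'=4M_+\Phi\le C\Phi^2$. Integrating from $t$ to $\tm$ yields $\Phi(t)\ge\frac1{C(\tm-t)}$. Taking logarithms and undoing the normalization proves the claim.
\qed

\end{document}
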